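# Benjamin–Feir instability on an arbitrary shear current, and its restoration by a critical layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive and prove the Benjamin–Feir criterion for small Stokes waves on a general smooth shear current $U$, for the full free-boundary Euler equations in finite depth without stagnation. The criterion is an explicit index $\Lambda$. If the group velocity exceeds $\max U$, then $\Lambda$ is real and its sign decides the instability. If the current equals the group velocity at a level where $U''\ne0$, then $\Lambda$ is in general non-real, and the waves are unstable for *every* small Floquet exponent. Consequently, the recently proved suppression of the instability by constant vorticity can be destroyed by an arbitrarily small curvature of the current.

## 1. Introduction

### 1.1 Previous results

For irrotational waves, the Benjamin–Feir instability was proved by Bridges–Mielke [1] and Nguyen–Strauss [2], and described fully by Berti–Maspero–Ventura [3].

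For constant vorticity $\gamma$, the prediction of Thomas–Kharif–Manna [4] was proved by Chen–Nguyen [5, 6], Fan–Sun [7] and Hsiao–Hur–Yang [8]. For wavenumber $k$ and depth $d$, the instability is absent if $\gamma\ge2\sqrt{gk/3}$ or $kd<1.36$. When present, it is confined to Floquet exponents of the order of the amplitude.

For non-constant vorticity, Constantin–Strauss [9] studied formal stability, and Hur–Lin [10] proved that small waves inherit the instability of certain unstable currents. The modulational problem goes back to formal expansions of Johnson [11] and Oikawa–Chow–Benney [12]. To my knowledge there has been no rigorous result on it. Vorticity transport creates continuous spectrum reaching the origin, so the finite-rank spectral projections used for constant vorticity are unavailable.

We start from the idea of Chen–Nguyen [5]: isolate the singular zero Fourier mode, remove the singularity by a change of parameters, scale the eigenvalue by the Floquet exponent, and use exact parity cancellations to divide the characteristic determinant. We apply this to a stream-function formulation like that of [10]. The new step is to make the whole singular part of the zero mode an independent, infinite-dimensional parameter, which has a limit on the continuous spectrum.

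The critical-layer mechanism has formal precedents in induced scattering on weak currents [13] and in nonlinear Landau damping in plasmas [14].

### 1.2 Setting

We consider two-dimensional ideal flow with gravity $g>0$ over the bed $y=0$, with constant pressure on the free surface. Let $U\in C^\infty[0,d]$. All forms below are complex bilinear. On $X=\{f\in H^1(0,d):f(0)=0\}$ put
$$q_{\kappa,\sigma}(f,\tilde f)=\int_0^d(\sigma-U)^2(f'\tilde f'+\kappa^2f\tilde f)\,dz-gf(d)\tilde f(d).$$
For $\sigma>\max U$, let $\mathcal D(\kappa,\sigma)$ be the minimum of $q_{\kappa,\sigma}(f,f)$ over real $f$ with $f(d)=1$. It is analytic, and strictly increasing in $\kappa\ge0$ and in $\sigma$. The linear dispersion relation is $\mathcal D=0$.

Fix $k>0$ and $c>\max U$ with $\mathcal D(k,c)=0$, and put $V=c-U>0$. The minimizer $\varphi$ satisfies
$$(V^2\varphi')'=k^2V^2\varphi,\qquad \varphi(0)=0,\quad\varphi(d)=1,\quad (V^2\varphi')(d)=g. \tag{1}$$
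Let $c(\kappa)$ be the root of $\mathcal D$ near $(k,c)$. Write $\omega(\kappa)=\kappa c(\kappa)$, $c_g=\omega'(k)$ and $\omega''=\omega''(k)$.

In the frame moving with speed $c$, the *Stokes wave* of amplitude $\varepsilon$ has streamlines
$$y=h(x,z)=z+w_\varepsilon(k_\varepsilon x,z),\qquad w_\varepsilon(\xi,z)=\varepsilon\varphi(z)\cos\xi+O(\varepsilon^2),\qquad k_\varepsilon=k+O(\varepsilon^2).$$
The streamline labelled $z\in[0,d]$ carries the vorticity that the current has at height $z$. The construction is recalled in §2.

A *growing mode* with Floquet exponent $\mu\in(0,1)$ is a nonzero smooth solution of the linearized Euler equations that is proportional to $e^{\lambda t}$, with $\operatorname{Re}\lambda>0$, and is multiplied by $e^{2\pi i\mu}$ under translation by one wavelength. We write
$$\lambda=ik_\varepsilon\mu(c-\sigma),\qquad \operatorname{Im}\sigma>0.$$
The waves are *modulationally stable* if, for some $r_0>0$, there is no growing mode with $0<\varepsilon,\mu,|\lambda|<r_0$. They are *modulationally unstable* if for every small $\varepsilon>0$ there are growing modes with $\mu$ and $\lambda$ arbitrarily small.

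### 1.3 The index

Define
$$A=2V(\varphi'^2+k^2\varphi^2),\qquad E=\int_0^dA\,dz=\partial_\sigma\mathcal D(k,c),$$
$$R_0=V^2(\varphi'^2-k^2\varphi^2),\qquad R=R_0+(c_g-U)A.$$
By (1),
$$R_0'=U'A,\qquad R'=(c_g-U)A'. \tag{2}$$
Since $\mathcal D(2k,c)>0$, there is a unique $\chi\in X$ such that, for all $f\in X$,
$$q_{2k,c}(\chi,f)=\ell(f):=\int_0^dV^2\big[(3\varphi'^2-k^2\varphi^2)f'+4k^2\varphi\varphi'f\big]dz.$$

A *critical level* is a point $z_l$ with $U(z_l)=c_g$. Suppose all critical levels are interior and have $U'(z_l)\ne0$. For smooth real $u$, the Plemelj formula shows that $\int u(\sigma-U)^{-2}dz$ has a limit as $\sigma\to c_g$ in the upper half-plane. Its imaginary part is
$$\pi\sum_l\Big(\frac{u'}{U'|U'|}-\frac{uU''}{|U'|^3}\Big)(z_l). \tag{3}$$
Let $I_j$ be this limit for $u=R^j$, $j=0,1,2$. Our hypothesis is:

**(H)** $\omega''\neq0$; all critical levels are interior with $U'(z_l)\ne0$; and $gI_0\ne1$.

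Set $\beta=gI_1/(1-gI_0)$ and
$$\mathcal N=4\int_0^dV^2\varphi'^2(3\varphi'^2+k^2\varphi^2)\,dz-\ell(\chi)-2(I_2+\beta I_1),\qquad \Lambda=\frac{k\omega''\mathcal N}{8E}. \tag{4}$$

Since $I_1+\beta(I_0-1/g)=0$, we have
$$I_2+\beta I_1=I_2+2(\operatorname{Re}\beta)I_1+|\beta|^2(I_0-1/g).$$
Also $R'(z_l)=0$ by (2). Hence (3) gives
$$\operatorname{Im}\mathcal N=2\pi\sum_l\frac{U''(z_l)}{|U'(z_l)|^3}\,|R(z_l)+\beta|^2. \tag{5}$$
For a single critical level $z_1$, the factor $R(z_1)+\beta$ equals $\Gamma/(1-gI_0)$, where
$$\Gamma=R(z_1)+g\int_0^d\frac{R-R(z_1)}{(c_g-U)^2}\,dz\in\mathbb R .$$
The integrand here is bounded, by (2).

Note that $c-c_g=2k^2E^{-1}\int V^2\varphi^2$ lies in $(0,\max V)$, so $\min U<c_g<c$. The condition $gI_0\neq1$ is automatic in two cases:

- If $c_g>\max U$, then $gI_0>g\int V^{-2}>1$, because $\mathcal D(0,c)<0$.
- If there are critical levels and $U''$ has one strict sign at all of them, then $\operatorname{Im}I_0\neq0$.

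### 1.4 Results

Define the real numbers
$$\sigma_\pm=\frac{\omega(k\pm k\mu)-\omega(k)}{\pm k\mu},\qquad \sigma_0=\frac{\sigma_++\sigma_-}2,\qquad \delta=\frac{\sigma_+-\sigma_-}2 .$$
Then $\sigma_0=c_g+O(\mu^2)$ and $\delta=\tfrac12k\omega''\mu+O(\mu^3)$.

**Theorem 1.** Assume (H). There are $r,\mu_0,\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$ and $0<\mu<\mu_0$. Call $\lambda$ a *BF eigenvalue* if it belongs to a growing mode with $|\sigma-c_g|<r$.

(a) If $\operatorname{Im}\Lambda\ne0$, there is exactly one BF eigenvalue for every $\mu\in(0,\mu_0)$.

(b) If $\Lambda>0$, there is exactly one whenever $\delta^2\le\frac12\Lambda\varepsilon^2$.

(c) Suppose there is no critical level, or $U''\equiv0$. Then $\Lambda$ is real. If $\Lambda<0$, there is no BF eigenvalue. If $\Lambda>0$, there is one precisely when
$$\mu<\mu_*(\varepsilon)=\frac{2\sqrt\Lambda}{k|\omega''|}\,\varepsilon\,(1+o(1)).$$

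Every BF eigenvalue satisfies, with the principal square root,
$$\lambda=ik_\varepsilon\mu(c-\sigma_0)+k_\varepsilon\mu\sqrt{\varepsilon^2(\Lambda+o(1))-\delta^2}\qquad\text{as }(\mu,\varepsilon)\to0. \tag{6}$$

In case (a) the unstable band does not shrink with the amplitude. For $\varepsilon\ll\mu\ll1$, the growth rate is asymptotic to $\varepsilon^2|\operatorname{Im}\Lambda|/|\omega''|$.

**Theorem 2.** Suppose $U'$ has no zero on $[0,d]$, and $U''$ either has no zero or vanishes identically. For every $r>0$ there is $r_0>0$ such that all growing modes with $0<\varepsilon,\mu,|\lambda|<r_0$ satisfy $|\sigma-c_g|<r$.

Together with (5), these theorems give the following classification.

**Corollary 3.** Suppose $U'$ and $U''$ have no zeros, and $\omega''\ne0$.

- If $c_g>\max U$, the waves are modulationally unstable when $\Lambda>0$ and stable when $\Lambda<0$.
- If $c_g<\max U$ and $\Gamma\neq0$, they are unstable as in Theorem 1(a), whatever the sign of $\operatorname{Re}\Lambda$.

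**Theorem 4.**

(i) Consider the two-parameter family, up to scaling, of linear currents and carrier waves with an interior critical level. Outside a null set of parameters, Theorem 1(a) applies, with the same $g,d,k$, to every sufficiently $C^1$-close smooth current whose second derivative has no zero. The non-exceptional parameters include modulationally stable linear currents with $\gamma>2\sqrt{gk/3}$ and $kd$ arbitrarily small.

(ii) Let $U'<0$ and $U''\ne0$ on $[0,d]$, and fix $c$ with $U(0)<c<2U(0)-U(d)$. Then Theorem 1(a) applies for all large $k$, with $g$ determined by $\mathcal D(k,c)=0$. These are short waves travelling upstream at small Froude number.

All results concern linear instability. We do not treat infinite depth, stagnation points (which the constant-vorticity papers allow), or the degenerate cases omitted above.

## 2. The eigenvalue problem

### 2.1 Steady waves

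We use the Dubreil-Jacotin formulation, as in [15]. A bar denotes the average in $x$ at fixed $z$. The symbol $\iint$ denotes the $dx\,dy$ integral over one period of the fluid domain, divided by the period.

Given $h=z+w$ with $h_z>0$ and $w|_{z=0}=0$, define
$$\Psi(x,h(x,z))=-\int_0^zV,\qquad F(\Psi)=U'(z),\qquad \Theta=\frac{1+h_x^2}{h_z},$$
$$\mathbf u=\nabla^\perp\Psi=(\Psi_y,-\Psi_x),\qquad P=g(d-y)+\tfrac12V(z)^2-\tfrac12|\nabla\Psi|^2.$$
The steady Euler equations say that $\Delta\Psi=F(\Psi)$ in the fluid and $P=0$ on the surface. The chain rule gives
$$\Delta\Psi=(Vh_x/h_z)_x+h_x(V/h_z)_x-\Theta\,(V/h_z)_z. \tag{7}$$
Consider the functional
$$\mathcal J(w)=\int_0^d\frac{V^2}2\,\overline{\Big(\frac{w_x^2+w_z^2}{1+w_z}\Big)}\,dz-\frac g2\,\overline{w^2}\big|_{z=d}.$$
Integrating by parts and using (7), we get
$$\mathcal J'(w)\zeta=-\iint(\Delta\Psi-F(\Psi))\rho+\overline{P\zeta}\big|_{z=d},\qquad \rho=V\zeta/h_z. \tag{8}$$
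So steady waves are the critical points of $\mathcal J$.

Take $w$ even and $2\pi$-periodic in $\xi=\kappa x$, in a Hölder space of high order. The linearization at $(w,\kappa)=(0,k)$ is elliptic of index zero, and it acts on the $n$th harmonic by $q_{nk,c}$. Its kernel is therefore spanned by $w_1=\varphi\cos\xi$. The transversality condition is $\partial_\kappa q_{\kappa,c}(\varphi,\varphi)\neq0$, which holds.

By the Crandall–Rabinowitz theorem [16], the nontrivial solutions near $(0,k)$ form a unique analytic curve $(w_\varepsilon,k_\varepsilon)$. We take $\varepsilon$ to be the first cosine coefficient of $w(\cdot,d)$. Uniqueness gives $w_{-\varepsilon}(\xi,z)=w_\varepsilon(\xi+\pi,z)$ and $k_{-\varepsilon}=k_\varepsilon$. Each wave is $C^\infty$ by elliptic regularity. Below, smooth dependence on parameters means differentiability of any prescribed finite order.

Introduce
$$\theta=\frac{k_\varepsilon}{\bar h_z}\int_0^xh_z\,dx',\qquad V_\varepsilon=\frac V{\bar h_z},\qquad U_\varepsilon=c-V_\varepsilon .$$
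In the coordinates $(\theta,z)$ we have $\mathbf u\cdot\nabla=-k_\varepsilon V_\varepsilon(z)\partial_\theta$. Let $\langle\cdot\rangle$ denote the $\theta$-average, so that $\iint f=\int\langle f\rangle\bar h_z\,dz$. For $\tilde\psi$ vanishing on the bed, Green's formula reads
$$\iint\nabla\psi\cdot\nabla\tilde\psi=-\iint\tilde\psi\Delta\psi-V_\varepsilon^{-1}\langle\Psi_{\mathbf n}\psi_{\mathbf n}\tilde\psi\rangle\big|_{z=d}, \tag{9}$$
where $\mathbf n$ is the outer unit normal.

### 2.2 Linearization

Let $\psi,p,\eta$ be the perturbations of the stream function, pressure and surface, with $\psi=0$ on the bed. The linearized equations are
$$\lambda\nabla^\perp\psi+\nabla(p+\nabla\Psi\cdot\nabla\psi)-F(\Psi)\nabla\psi-\Delta\psi\,\nabla\Psi=0, \tag{10}$$
$$\lambda\eta+\tfrac d{dx}(\psi+\Psi_y\eta)=0,\qquad p+P_y\eta=0\qquad\text{on the surface}. \tag{11}$$

Put $s=c-\sigma$ and $T=(\lambda+\mathbf u\cdot\nabla)^{-1}\mathbf u\cdot\nabla$. On $e^{i(n+\mu)\theta}$, the operator $T$ is multiplication by
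$$T_n=\frac{V_\varepsilon(n+\mu)}{V_\varepsilon(n+\mu)-\mu s}\quad(n\ne0),\qquad T_0=\frac{V_\varepsilon}{\sigma-U_\varepsilon}. \tag{12}$$

The curl of (10) gives $\Delta\psi=F'(\Psi)T\psi$. Conditions (11) give $\Psi_y\eta=-T\psi$ and $p=bT\psi$ on the surface, where $b=P_y/\Psi_y$. Now take the tangential component of (10) on the surface and multiply it by $\Psi_{\mathbf n}$. We obtain the problem
$$\Delta\psi=F'(\Psi)T\psi,\qquad \Psi_{\mathbf n}\psi_{\mathbf n}=U'T\psi-TbT\psi\quad\text{at }z=d. \tag{13}$$

Conversely, let $\psi$ solve (13). The first equation makes (10) solvable for $p$. Since $e^{2\pi i\mu}\ne1$, exactly one choice of the additive constant makes $p$ quasi-periodic. Put $\eta=-T\psi/\Psi_y$. The boundary condition says that $p+P_y\eta$ is constant on the surface, and quasi-periodicity forces this constant to vanish. So (13) is equivalent to (10)–(11).

Write $\psi=e^{i\mu\theta}f$, with $f$ in
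$$H=\{f\in H^1(\mathbb T\times(0,d)):f|_{z=0}=0\},$$
and let $T$ act on the Fourier coefficients $f_n(z)$ by (12). Since $F'=-U''/V$, the weak form of (13) is $\mathcal B(f,\cdot)=0$, where
$$\mathcal B(f,\tilde f)=\iint\nabla(e^{i\mu\theta}f)\cdot\nabla(e^{-i\mu\theta}\tilde f)-\int_0^d\frac{U''}{V_\varepsilon}\langle\tilde f\,Tf\rangle\,dz+\frac{\langle\tilde f\,(U'Tf-TbTf)\rangle}{V_\varepsilon}\Big|_{z=d}.$$
For non-real $\sigma$, the operator $T$ is bounded on all Sobolev spaces, so weak solutions are smooth. Thus **growing modes correspond exactly to nonzero elements of the kernel of $\mathcal B$.**

## 3. Desingularizing the zero mode

For bounded $\sigma$ and small $\mu$, only $T_0$ can be singular. It enters $\mathcal B$ only through
$$\tau=\frac{V_\varepsilon(d)}{\sigma-U_\varepsilon(d)},\qquad \Sigma(f_0,\tilde f_0)=\int_0^d\frac{U''f_0\tilde f_0}{\sigma-U_\varepsilon}\,dz. \tag{14}$$
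We now regard $\mathfrak p=(\sigma,\tau,\Sigma)$ as an independent parameter, with $\Sigma$ in the Banach space of compact bilinear forms on $X$. The physical value (14) is denoted by $\mathfrak p(\sigma,\varepsilon)$.

The form $\mathcal B(\mu,\varepsilon,\mathfrak p)$ is smooth near $\mu=\varepsilon=0$ and holomorphic in $\mathfrak p$. It is a compact perturbation of a coercive form, hence Fredholm of index zero.

**Lemma 5.** Let $\mu=0$ and $\mathfrak p=\mathfrak p(\sigma,\varepsilon)$, with $\sigma$ non-real or $\sigma=c$. For periodic $\zeta\in H^1$ vanishing at $z=0$, put $m=\bar\zeta$, $\rho=V\zeta/h_z$ and $f=\rho-sm$. Then $\zeta\mapsto f$ is an isomorphism onto $H$, and
$$\mathcal B(f,f)=Q_\varepsilon(\zeta,\zeta):=\mathcal J''(w_\varepsilon)[\zeta,\zeta]+2s\int_0^dVm'\,\overline{\Theta'[\zeta]}\,dz+s^2\int_0^d\bar\Theta\,m'^2dz,$$
where $\Theta'[\zeta]=(2h_x\zeta_x-\Theta\zeta_z)/h_z$.

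*Proof.* We have $\langle\rho\rangle=V_\varepsilon m$, and hence $Tf=\rho$. The inverse map is $\zeta=h_zTf/V$. Expanding in $s$ gives
$$\begin{aligned}\mathcal B(f,f)={}&\iint(|\nabla\rho|^2+F'\rho^2)+V_\varepsilon^{-1}\langle(U'-b)\rho^2\rangle\big|_{z=d}\\&-2s\int_0^dm'\big(\overline{\Theta\rho_z-h_x\rho_x}+U'm\big)dz+s^2\int_0^d\bar\Theta\,m'^2dz,\end{aligned}$$
where the derivatives in the second line are taken in the coordinates $(x,z)$.

The variation $\zeta$ of $h$ changes $\Psi$ at a fixed point $(x,y)$ by $\rho$. It changes the surface pressure by $(U'-b)\rho-\Psi_{\mathbf n}\rho_{\mathbf n}$. Differentiating (8) and using (9) therefore identifies the first line with $\mathcal J''[\zeta,\zeta]$.

For the second line, (7) and $\Delta\Psi=U'$ give
$$\Theta\rho_z-h_x\rho_x+V\Theta'[\zeta]=(Vh_x\zeta/h_z)_x-U'\zeta.$$
Averaging in $x$ finishes the proof. ∎

The following three properties hold for **every** $\mathfrak p$.

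- **(S1)** The reflection $\theta\mapsto-\theta$ transforms $\mathcal B(\mu,\varepsilon,\mathfrak p)$ into $\mathcal B(-\mu,\varepsilon,\mathfrak p)$.
- **(S2)** The shift $\theta\mapsto\theta+\pi$ transforms it into $\mathcal B(\mu,-\varepsilon,\mathfrak p)$.
- **(S3)** At $\mu=0$, the kernel contains the odd function $-V\partial_\xi w_\varepsilon/(\varepsilon h_z)=V\varphi\sin\theta+O(\varepsilon)$.

The first two follow from (12) and the symmetries of the wave. For (S3), note that even and odd functions decouple at $\mu=0$. On odd functions $T=1$, so $\mathcal B$ does not depend on $\mathfrak p$ there, and it equals $\mathcal J''$ by Lemma 5 with $\sigma=c$. Translation invariance gives $\mathcal J''(w_\varepsilon)\partial_\xi w_\varepsilon=0$.

At $\varepsilon=0$ the Fourier modes decouple and $b=g/V(d)$. For $n\neq0$ put $c_n=(nc+\mu\sigma)/(n+\mu)$. Substitute $f_n=(c_n-U)m$ and $\tilde f_{-n}=(c_n-U)\tilde m$, and integrate by parts. The $n$th block becomes
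$$q_{k(n+\mu),c_n}(m,\tilde m). \tag{15}$$
At $\mu=\varepsilon=0$, with $W=\sigma-U$, the physical zero block is
$$L_\sigma(f,\tilde f)=\int_0^d\Big(f'\tilde f'-\frac{U''f\tilde f}W\Big)dz+\Big(\frac{U'}W-\frac g{W^2}\Big)f\tilde f\Big|_{z=d}=q_{0,\sigma}\Big(\frac fW,\frac{\tilde f}W\Big).$$
Define the long-wave (Burns) dispersion function $B(\sigma)=1-g\int_0^dW^{-2}dz$. The function $f_\sigma=W\int_0^zW^{-2}$ satisfies
$$L_\sigma(f_\sigma,f)=B(\sigma)f(d)/W(d). \tag{16}$$
Off the range of $U$, direct integration shows that $L_\sigma$ is nondegenerate exactly when $B(\sigma)\ne0$. The next lemma extends this to the range.

**Lemma 6.** Let $\sigma_*$ be real, with $U'\ne0$ on $U^{-1}(\sigma_*)$. Let $(\sigma,\varepsilon)\to(\sigma_*,0)$ with $\operatorname{Im}\sigma>0$.

(a) If $\sigma_*\ne U(d)$, then $\mathfrak p(\sigma,\varepsilon)$ converges in norm. If $\sigma_*=U(d)$, then $\Sigma$ converges in norm after subtracting a term $O(\log|\tau|)f(d)\tilde f(d)$.

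(b) If $\sigma_*\notin\{U(0),U(d)\}$ and $B(\sigma_*+i0)\ne0$, the limiting zero block $L_*$ is nondegenerate.

*Proof.* (a) Use a cutoff to localize near $U^{-1}(\sigma_*)$. There,
$$(\sigma-U_\varepsilon)^{-1}=-(U_\varepsilon')^{-1}\partial_z\log(\sigma-U_\varepsilon).$$
Integrate by parts. The logarithm converges in $L^2$, $U_\varepsilon\to U$ in $C^2$, and $\|f\tilde f\|_{H^1}\le C\|f\|_X\|\tilde f\|_X$. So the resulting integral converges in norm. The boundary term at $z=0$ vanishes, and the one at $z=d$ occurs only when $\sigma_*=U(d)$.

(b) First we show that $f_\sigma$ stays bounded in $X$. Near a point of $U^{-1}(\sigma_*)$, write $f_\sigma=-1/W'+WY$. Then
$$Y'=-\frac{W''}{W'^2W},\qquad f_\sigma'=W'Y.$$
Passing through these points from left to right, we get $Y=O(1+|\log|W||)$ uniformly. This is bounded in $L^2$.

Now let $L_*(f,\cdot)=0$. By symmetry, $L_\sigma(f_\sigma,f)=(L_\sigma-L_*)(f_\sigma,f)\to0$. So (16) gives $f(d)=0$.

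Put $W=\sigma_*-U$ and test against $W\tilde m$. Dominated convergence gives
$$Wf'-W'f\equiv C,\qquad C=gf(d)/W(d). \tag{17}$$
Hence $C=0$, and $f/W$ is constant between consecutive zeros of $W$. In particular $f/W$ is bounded. Dominated convergence again gives $f''=W''f/W$ in distributions, so $f\in C^1$. The constants therefore agree, and $f(d)=0$ forces $f=0$. ∎

## 4. Reduction to a scalar equation

Let $\mathfrak p_*$ be a physical value, or a limit of physical values, at which the zero block is nondegenerate. By (15), the kernel of the symmetric form $\mathcal B(0,0,\mathfrak p_*)$ is spanned by $e_\pm=V\varphi e^{\pm i\theta}$. The form is therefore invertible on the complement
$$H_1=\{f\in H:f_1(d)=f_{-1}(d)=0\},$$
and it remains so for nearby parameters.

Let $\hat e_\pm\in e_\pm+H_1$ solve $\mathcal B(\hat e_\pm,H_1)=0$. Define the $2\times2$ matrix $M_{jl}=\mathcal B(\hat e_l,e_{-j})$, for $j,l\in\{+,-\}$. Then $\mathcal B$ has a kernel if and only if $\det M=0$.

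At $\varepsilon=0$ the matrix is diagonal, and (15) gives
$$M_{++}=\frac{V(d)^2}{(c_1-U(d))^2}\,\mathcal D(k+k\mu,c_1),\qquad c_1-c(k+k\mu)=\frac{\mu(\sigma-\sigma_+)}{1+\mu}.$$
By (S2), $M$ is even in $\varepsilon$. By (S1), changing the sign of $\mu$ exchanges the indices $+$ and $-$. Therefore
$$M=\begin{pmatrix}\mu a_+(\sigma-\sigma_+)&0\\0&-\mu a_-(\sigma-\sigma_-)\end{pmatrix}+\varepsilon^2M^1(\mu,\varepsilon,\mathfrak p),$$
where $a_\pm=a(\pm\mu,\sigma)$ and $a(0,\sigma)=E$. By (S1) and (S3), all four entries of $M^1(0,\varepsilon,\mathfrak p)$ are equal. Call their common value $N(\varepsilon,\mathfrak p)$.

Put $j(\mu)=\mu a_+(\sigma-\sigma_+)M^1_{--}$. Then
$$\det M=-\mu^2a_+a_-(\sigma-\sigma_+)(\sigma-\sigma_-)+\varepsilon^2\big[j(\mu)+j(-\mu)+\varepsilon^2\det M^1\big].$$
The bracket is even in $\mu$ and vanishes at $\mu=0$, so it is divisible by $\mu^2$. We obtain the exact factorization
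$$\det M=-\mu^2a_+a_-\big[(\sigma-\sigma_0)^2-\delta^2+\varepsilon^2G(\mu,\varepsilon,\mathfrak p)\big]. \tag{18}$$
Here $G$ is smooth, even in $\mu$ and in $\varepsilon$, and holomorphic in $\mathfrak p$.

When $\sigma=c_g$ and $\varepsilon=0$, we have $j(\mu)=-\frac12k\omega''EN\mu^2+O(\mu^3)$. Hence
$$G(0,0,\mathfrak p)=k\omega''N(0,\mathfrak p)/E\qquad\text{if }\sigma=c_g. \tag{19}$$

## 5. The coefficient

Assume (H), and let $\mathfrak p_*=\mathfrak p(c_g+i0,0)$. By Lemma 6, the reduction of §4 applies at $\mathfrak p_*$.

**Lemma 7.** $N(0,\mathfrak p_*)=\mathcal N/8$. Consequently $G(0,0,\mathfrak p_*)=\Lambda$.

*Proof.* Fix $\sigma$ close to $c_g$ with $\operatorname{Im}\sigma>0$. In the coordinates $(\xi,z)$, expand the form of Lemma 5 in norm:
$$Q_\varepsilon=Q^0+\varepsilon Q^1+\varepsilon^2Q^2+O(\varepsilon^3).$$
The form $Q^0$ is $q_{0,\sigma}$ on the zero mode and $\frac12q_{nk,c}$ on the mode $\cos n\xi$. The cubic and quartic terms in the integrand of $\mathcal J$ are
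$$-\tfrac12V^2w_z(w_x^2+w_z^2)\qquad\text{and}\qquad\tfrac12V^2w_z^2(w_x^2+w_z^2).$$

*The term $Q^2(w_1,w_1)$.* Since $\bar w_1=0$ and $\mathcal J'(w_\varepsilon)=0$,
$$Q_\varepsilon(w_1,w_1)=\mathcal J''(w_\varepsilon)[w_1,w_1]-\varepsilon^{-1}\mathcal J'(w_\varepsilon)w_1.$$
The quadratic part of $\mathcal J$ contributes $O(\varepsilon^3)$ to this difference, because $w_1$ is in its kernel at $\kappa=k$ and $k_\varepsilon-k=O(\varepsilon^2)$. The cubic part contributes
$$\mathcal J'''(0)\big[w_\varepsilon,\;w_1-w_\varepsilon/(2\varepsilon),\;w_1\big]=O(\varepsilon^3),$$
because its first-order term has zero average and its second-order terms cancel. The quartic part $\mathcal J_4$ contributes $(12-4)\varepsilon^2\mathcal J_4(w_1)+O(\varepsilon^3)$. Thus
$$Q^2(w_1,w_1)=\tfrac12\int_0^dV^2\varphi'^2(3\varphi'^2+k^2\varphi^2)\,dz.$$

*The term $Q^1(w_1,\cdot)$.* With $m=\bar\zeta$,
$$Q^1(w_1,\zeta)=-\int_0^dV^2\,\overline{(3w_{1z}^2+w_{1x}^2)\zeta_z+2w_{1x}w_{1z}\zeta_x}\,dz+\frac s2\int_0^dAm'\,dz.$$
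Only the harmonics $1$ and $\cos2\xi$ contribute. Put $R_\sigma=R_0+WA$, where $W=\sigma-U$. Then
$$Q^1(w_1,m+f\cos2\xi)=-\tfrac14\ell(f)-\tfrac12\int_0^dR_\sigma m'\,dz.$$

Let $m_\sigma\in X$ solve $W^2m_\sigma'=R_\sigma+gm_\sigma(d)$. This is possible because $B(\sigma)\ne0$. The trial function
$$\zeta=w_1+\tfrac\varepsilon2(\chi\cos2\xi+m_\sigma)$$
then satisfies $Q_\varepsilon(\zeta,\cdot)=O(\varepsilon^2)$ and $Q_\varepsilon(\zeta,\zeta)=\varepsilon^2n_\sigma+O(\varepsilon^3)$, where
$$n_\sigma=Q^2(w_1,w_1)-\tfrac18\ell(\chi)-\tfrac14\int_0^dR_\sigma m_\sigma'\,dz.$$

*Comparison with $N$.* Let $f=V\varphi\cos\theta+O(\varepsilon)$ correspond to $\zeta$ under Lemma 5. For our fixed $\sigma$, that isomorphism and its inverse are bounded uniformly in $\varepsilon$. Since $f$ is even,
$$f=\tfrac\alpha2(\hat e_++\hat e_-)+f^\perp,\qquad \alpha=1+O(\varepsilon),\quad f^\perp\in H_1.$$
Invertibility on $H_1$ gives $f^\perp=O(\varepsilon^2)$. As $\mathcal B$ is symmetric at $\mu=0$,
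$$\mathcal B(f,f)=\alpha^2\varepsilon^2N(\varepsilon,\mathfrak p(\sigma,\varepsilon))+O(\varepsilon^4).$$
Hence $N(0,\mathfrak p(\sigma,0))=n_\sigma$.

Finally let $\sigma\to c_g$. Since $R_\sigma=R+(\sigma-c_g)A$, we get $gm_\sigma(d)\to\beta$ and $\int R_\sigma m_\sigma'\to I_2+\beta I_1$. So $n_\sigma\to\mathcal N/8$. Continuity of $N$ and (19) finish the proof. ∎

## 6. Proof of Theorem 1

By Lemma 6 and (18), for small $r,\mu_0,\varepsilon_0$ the BF eigenvalues correspond exactly to the zeros of
$$\Xi(\sigma)=(\sigma-\sigma_0)^2-\delta^2+\varepsilon^2G(\mu,\varepsilon,\mathfrak p(\sigma,\varepsilon))$$
in the half-disc $D_+=\{|\sigma-c_g|<r,\ \operatorname{Im}\sigma>0\}$. Here $G$ is holomorphic in $\sigma$. By Lemma 7, it tends to $\Lambda$ as $(\sigma,\mu,\varepsilon)\to(c_g,0,0)$.

In $D_+$, the equation $\Xi=0$ is equivalent to
$$\sigma=\sigma_0+i\sqrt{\varepsilon^2G-\delta^2}. \tag{20}$$
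Any solution has $\sigma-c_g=O(\mu+\varepsilon)$. This proves (6).

**(a) and (b).** Shrink $r$, and then $\mu_0$ and $\varepsilon_0$, so that $|G-\Lambda|\le\frac12|\operatorname{Im}\Lambda|$ in case (a) and $|G-\Lambda|\le\frac14\Lambda$ in case (b). For each admissible $(\mu,\varepsilon)$, the radicand in (20) then stays in a compact subset of $\mathbb C\setminus(-\infty,0]$, and it has size $O(\mu^2+\varepsilon^2)$.

So the right side of (20) maps $D_+$ holomorphically into a compact subset of $D_+$. Such a map has exactly one fixed point: conjugate it to the unit disc and apply Rouché's theorem.

**(c)** In this case $\mathfrak p(\sigma,\varepsilon)$ is holomorphic on the full disc $|\sigma-c_g|<r$, and it is smooth and even in $\varepsilon$. For real $\sigma$, complex conjugation transforms $\mathcal B$ by $\mu\mapsto-\mu$. By (S1), $\det M$ is then real. So $G$ and $\Xi$ are real on the real axis, and $\Lambda$ is real.

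By Rouché's theorem, $\Xi$ has exactly two zeros in the disc. On the real diameter it is strictly convex, and positive near the ends. Its zeros therefore form a non-real conjugate pair exactly when its minimum on the diameter is positive. This minimum has the form
$$-\delta^2+\varepsilon^2\Lambda_1(\mu,\varepsilon),$$
where $\Lambda_1$ is smooth, even in $\mu$, and $\Lambda_1(0,0)=\Lambda$.

If $\Lambda<0$, the minimum is negative. If $\Lambda>0$, it is positive at $\mu=0$ and its $\mu$-derivative is $-(\frac12k^2\omega''^2+o(1))\mu$. It thus changes sign exactly once, at the stated $\mu_*(\varepsilon)$. ∎

## 7. Proof of Theorem 2

We first locate the zeros of $B$, using the single-hump argument of plasma theory (cf. [17]). Let $\varrho(u)=1/|U'(U^{-1}(u))|$ on the range of $U$, and $\varrho=0$ elsewhere. It is monotone on the range. If $u_*$ is a maximum point of $\varrho$, then $(u_*-u)\,d\varrho(u)$ is a nonnegative measure. Integrating by parts and using $\int d\varrho=0$, we get
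$$(\sigma-u_*)B(\sigma)=\sigma-u_*+g\int\frac{(u_*-u)\,d\varrho(u)}{u-\sigma}.$$
The right side has positive imaginary part when $\operatorname{Im}\sigma>0$, so $B$ has no zeros there.

In the interior of the range, $B(\sigma+i0)\ne0$. If $U''\neq0$ this follows from (3). If $U''\equiv0$, then
$$B=1-\frac{gd}{(\sigma-U(0))(\sigma-U(d))}>1.$$
Real zeros outside the range are simple, because $B'=2g\int W^{-3}\ne0$ there.

Suppose the theorem fails. Then there is a sequence of growing modes with $\varepsilon,\mu,\lambda\to0$ and $\sigma\to\sigma_*\ne c_g$, where $\operatorname{Im}\sigma_*\ge0$ or $\sigma_*=\infty$. We exclude each possibility.

**Case 1: $\sigma_*$ is finite, $\sigma_*\ne U(d)$, and $\sigma_*$ is not a zero of $B$.** The parameter $\mathfrak p$ converges, by Lemma 6(a) if $\sigma_*$ is real.

The limiting zero block is nondegenerate. Only $\sigma_*=U(0)$ is not yet covered by §3. In that case, integrating (17) gives $f(0)=-C/W'(0)$. So $C=0$, hence $f(d)=0$ and $f=0$.

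Now (18) gives $\mu^{-2}\det M\to-E^2(\sigma_*-c_g)^2\ne0$, a contradiction.

**Case 2: $\sigma_*=U(d)$.** Put $t=1/\tau$, which tends to $0$, and
$$S_tf=f+(t-1)f_0(d)\,z/d.$$
This map is invertible for $t\neq0$. The surface terms of $\mathcal B(S_t\cdot,S_t\cdot)$ are polynomial in $t$. The form $\Sigma(S_t\cdot,S_t\cdot)$ converges in norm, because the logarithm in Lemma 6(a) is multiplied by $t^2$.

Use $(\sigma,t,\Sigma(S_t\cdot,S_t\cdot))$ as the independent parameter. Properties (S1)–(S3) and the blocks (15) are unchanged. With $W=U(d)-U$, the limiting zero block is
$$\int_0^d\Big((S_0f)'(S_0\tilde f)'-\frac{U''}W\,S_0f\,S_0\tilde f\Big)dz-\frac g{V(d)^2}f(d)\tilde f(d).$$

Let $f$ be in its kernel. Testing with $z/d$ gives $f(d)=0$. Next, $Wf'-W'f$ is a constant $C$, and integration gives $f(d)=-C/W'(d)$. So $C=0$ and $f$ is a multiple of $W$. Since $f(0)=0$, we get $f=0$. Thus §4 applies, and we conclude as in Case 1.

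**Case 3: $\sigma_*$ is a real zero of $B$ outside the range of $U$.** The physical form is holomorphic in $\sigma$ on a full disc about $\sigma_*$. Its kernel at the base point is spanned by $e_+$, $e_-$ and $f_{\sigma_*}$. Reduce as in §4, using the complement $\{f_0(d)=f_{\pm1}(d)=0\}$.

The resulting $3\times3$ determinant is even in $\mu$ by (S1), vanishes at $\mu=0$ by (S3), and is real for real $\sigma$. As $(\mu,\varepsilon)\to0$, its quotient by $\mu^2$ converges uniformly. By (16), the limit is $(\sigma-c_g)^2B(\sigma)$ times a nonvanishing function.

By Hurwitz's theorem, the determinant has exactly one zero near $\sigma_*$. By conjugation symmetry this zero is real, which contradicts $\operatorname{Im}\sigma>0$.

**Case 4: $\sigma_*=\infty$.** Use the parameters $\alpha=1/s$ and $\nu=\mu s=\lambda/(ik_\varepsilon)$. Both tend to zero, and
$$\mu=\alpha\nu,\qquad T_0=\frac{\alpha V_\varepsilon}{\alpha V_\varepsilon-1},\qquad T_n=\frac{V_\varepsilon(n+\alpha\nu)}{V_\varepsilon(n+\alpha\nu)-\nu}\quad(n\neq0).$$
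So $\mathcal B$ is holomorphic in $(\alpha,\nu)$ near $0$. Its zero block at the base point is $\int f'\tilde f'$, which is nondegenerate. The matrix $M$ is therefore defined.

The arguments for (S1) and (S3) show that $\det M$ is even in $\nu$ and vanishes at $\nu=0$. At $\alpha=\varepsilon=0$ we have $c_{\pm1}=c\mp\nu$, so $\det M=-E^2\nu^2+O(\nu^4)$ there. Hence $\nu^{-2}\det M\to-E^2\neq0$ along the sequence, a contradiction. ∎

## 8. Proof of Theorem 4

### 8.1 The index for a linear current

Let $V'=\gamma\ne0$ be constant. Put $v=V(d)$, $a=\varphi'(d)=g/v^2$ and $W=c_g-U$. Then
$$\Phi:=V\varphi=v\,\frac{\sinh kz}{\sinh kd},\qquad \mathcal D(\kappa,c)=v^2\kappa\coth\kappa d-\gamma v-g.$$

By (2),
$$(R_0/W)'=-\gamma R/W^2,\qquad (R_0^2/W)'=-\gamma(R^2/W^2-A^2).$$
The same identities hold with $R_\sigma$ and $\sigma-U$ for non-real $\sigma$. Passing to the limit gives
$$I_0=K_0,\quad I_1=K_1,\quad I_2=K_2+\int_0^dA^2\,dz,\qquad\text{where } K_j=-\gamma^{-1}\big[R_0^j/W\big]_0^d.$$

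For the second harmonic, let $\chi_0=2\varphi\varphi'+\gamma\varphi^2/V$. By (1), the integrand of $q_{2k,c}(\chi_0,f)-\ell(f)$ is $\big((3k^2\Phi^2-\Phi'^2)f\big)'$. Hence
$$q_{2k,c}(\chi_0,f)-\ell(f)=Zf(d),\qquad Z=3k^2v^2-3v^2a^2-3\gamma va-\gamma^2.$$
It follows that
$$\ell(\chi)=\ell(\chi_0)-Z\chi_0(d)+\frac{Z^2}{\mathcal D(2k,c)},\qquad \mathcal D(2k,c)=kv^2\tanh kd.$$

Again by (1), the function $4V^2\varphi'^2(3\varphi'^2+k^2\varphi^2)-2A^2$ minus the integrand of $\ell(\chi_0)$ is the derivative of
$$-2V^2\varphi\varphi'^3-6k^2V^2\varphi^3\varphi'-\gamma V\varphi^2\varphi'^2-k^2\gamma V\varphi^4.$$
Substituting in (4) gives
$$\mathcal N=2k^2\gamma v-8v^2a^3-10\gamma va^2-5\gamma^2a-\frac{\gamma^3}v-\frac{Z^2}{kv^2\tanh kd}-2K_2-\frac{2gK_1^2}{1-gK_0}. \tag{21}$$

*Consistency check (not used in the proof).* Set $g=k=1$ and let $d\to\infty$ in these expressions, so that $\gamma=v-1/v$. One finds
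$$4\Lambda=\frac{(3-v^2)(v^4+1)}{(v^2+1)^3}.$$
This is exactly the $\varepsilon^2$-coefficient of the discriminant in [5, Theorem 1.1], with its threshold $\gamma=2/\sqrt3$.

### 8.2 Proof of (i)

*A stable example.* Take $d=1$, $U=-z$ and $c=k^2/3$, with $k$ small. The dispersion relation gives $g=\frac23k^2+O(k^4)$. The root $c(\kappa)$ is analytic in $(g,\kappa^2)$ and equals $g-\kappa^2/3+O(g^2+\kappa^4)$. Hence
$$c_g=-\tfrac13k^2+O(k^4),\qquad \omega''=-2k+O(k^3).$$
There is one critical level, $z_1=-c_g$.

From $R_0=(\Phi'-\Phi/V)^2-k^2\Phi^2$ we get, as $k\to0$,
$$R_0(0)\to1,\qquad R_0(z_1)\to\tfrac14,\qquad R_0(1)\to0.$$
Therefore $k^2K_j\to-3$, $1-gK_0\to3$, $\beta\to-\frac23$ and $Z\to-1$. By (21) and the definition of $\Gamma$,
$$k^2\mathcal N\to-1+6-4=1,\qquad \Gamma\to3\big(\tfrac14-\tfrac23\big)=-\tfrac54.$$
For small $k$, hypothesis (H) holds, $\Lambda<0$ and $\Gamma\ne0$. These waves are modulationally stable by Theorems 1(c) and 2. Moreover $kd\to0$ and $\gamma/\sqrt{gk}\to\infty$.

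*Genericity.* Normalize a general linear current by $k=v=1$. Absence of stagnation means $\gamma d<1$. Then $g=\coth d-\gamma>0$, and
$$c-c_g=\frac{\coth d-d/\sinh^2d}{2\coth d-\gamma}\in(0,1).$$
An interior critical level exists exactly when this number exceeds $V(0)=1-\gamma d$. By monotonicity in $\gamma$, these parameters form a connected open set $\{\gamma_*(d)<\gamma<1/d\}$.

On this set $\omega''\Gamma$ is real-analytic. By the example, it is not identically zero. So it vanishes only on a null set.

*Perturbation.* Fix parameters with $\omega''\Gamma\ne0$, and perturb $U$ in $C^1$, keeping $g,d,k$ fixed. By (1) and the implicit function theorem, the quantities $c$, $c_g$, $\omega''$, $z_1$, $\varphi\in C^2$ and $A\in C^1$ vary continuously.

By (2), the integrand defining $\Gamma$ is uniformly bounded. So $\Gamma$ also varies continuously, and $\omega''\Gamma\neq0$ persists. If the perturbed current has $U''(z_1)\neq0$, then (H) holds and $\operatorname{Im}\Lambda\ne0$ by (5). ∎

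### 8.3 Proof of (ii)

Put $v=V(d)$. Multiplying the minimizer defining $\mathcal D(\kappa,\sigma)$ by $W=\sigma-U$ gives a solution of
$$\Phi''=(\kappa^2+W''/W)\Phi,\qquad\Phi(0)=0.$$
By variation of constants and Gronwall's inequality, a multiple of it satisfies
$$\Phi=\sinh\kappa z+O(|e^{\kappa z}|/k),\qquad \Phi'/\kappa=\cosh\kappa z+O(|e^{\kappa z}|/k).$$
These estimates are uniform for complex $(\kappa/k,\sigma)$ near $(1,c)$. Hence
$$k^{-1}\mathcal D(kt,\sigma)\to t(\sigma-U(d))^2-v^2$$
with all derivatives. It follows that $k\omega''\to-v/4$ and $c_g\to U(d)+v/2$. By the assumption on $c$, this limit lies in $(U(d),U(0))$. So there is one critical level $z_1$, and it stays away from the endpoints.

The same estimates give $|\varphi|+|\varphi'|/k\le Ce^{-k(d-z)}$, and
$$k^{-2}R(d-y/k)\to2v^2e^{-2y}\qquad\text{for each }y\ge0.$$
Thus $R(z_1)$ is exponentially small. By (2), so is the integrand of $\Gamma$ away from the surface. Dominated convergence near the surface gives $\Gamma\sim4gk\ne0$. Hence (H) holds, and $\operatorname{Im}\Lambda\ne0$ by (5). ∎
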